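\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\newcounter{saved}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
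\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Rigidity beyond uniform local finiteness]{On the rigidity of uniform Roe algebras beyond uniform local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a recent theorem of T.~Zhang, uniformly locally finite coarse spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent. We prove the same conclusion for arbitrary metric spaces, for coarse spaces of bounded geometry, and whenever just one of the two spaces is uniformly locally finite. In all these cases every isomorphism is, up to an inner automorphism, induced by a bijective coarse equivalence. We also show that uniformly locally finite coarse spaces, metrizable or not, are coarsely equivalent as soon as their uniform Roe algebras are Morita equivalent or their Roe algebras are isomorphic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
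\tableofcontents

\section{Introduction}

A coarse structure $\cE$ on a set $X$ specifies which relations on $X$ are to be regarded as uniformly bounded. The bounded operators on $\ell_2(X)$ whose matrices are supported in a member of $\cE$ form a $^*$-algebra, and its norm closure is the \emph{uniform Roe algebra} $\cstu(X)$ (all definitions are given in Section~\ref{S.Back}). Algebras of this kind originate in Roe's work on index theory \cite{Roe}. The construction makes sense for every coarse space, although most of what is known about it concerns the uniformly locally finite ones.

An injection $h\colon X\to Y$ gives an isometry $V_h\colon\ell_2(X)\to\ell_2(Y)$ by $V_h\delta_x=\delta_{h(x)}$. Write $\Ad U(a)=UaU^*$. We call an isomorphism $\Phi\colon\cstu(X)\to\cstu(Y)$ \emph{standard} if
\[
\Phi=\Ad(vV_h)
\]
for a bijective coarse equivalence $h\colon X\to Y$ and a unitary $v\in\cstu(Y)$. Consider the following statements about coarse spaces $X$ and $Y$, the last one only for uniformly locally finite spaces.
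\begin{enumerate}[(I)]
\item\label{I} $X$ and $Y$ are coarsely equivalent.
\item\label{II} $X$ and $Y$ are bijectively coarsely equivalent.
\item\label{III} $\cstu(X)$ and $\cstu(Y)$ are isomorphic.
\item\label{IV} $\cstu(X)$ and $\cstu(Y)$ are Morita equivalent.
\item\label{V} The Roe algebras $\cst(X)$ and $\cst(Y)$ are isomorphic.
\end{enumerate}
If $h$ is a bijective coarse equivalence then $\Ad V_h$ is an isomorphism, so \eqref{II} always implies \eqref{III}. Our subject is the converse.

\begin{problem}
For which coarse spaces does \eqref{III} imply \eqref{II}, and when is every isomorphism standard? Are \eqref{I}, \eqref{IV} and \eqref{V} equivalent for all uniformly locally finite coarse spaces?
\end{problem}

Here is the state of this problem.
\begin{enumerate}
\item For uniformly locally finite metric spaces, \eqref{III} $\Rightarrow$ \eqref{I} was proved under property~A by \v Spakula and Willett \cite{SW}, and under weaker hypotheses by Braga and Farah \cite{BF}. For these spaces \eqref{I} is now known to be equivalent to \eqref{IV} \cite{BBFKVW} and to \eqref{V} \cite{MV1}.
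\item\label{K.Vig} Vignati \cite[Theorems A and C]{Vig} proved that all isomorphisms are standard for uniformly locally finite metric spaces. The case of property~A is due to \cite{WW} and \cite{BV}.
\item\label{K.Zhang} Braga and Farah \cite[Problem 1.1]{BF} asked whether \eqref{III} implies \eqref{II} for all uniformly locally finite coarse spaces. After partial results in \cite{BF} and \cite{BFV}, this was proved by Zhang \cite[Theorem 1.2]{Z1}.
\item\label{K.MV} Mart\'inez and Vigolo \cite{MV2} proved \eqref{III} $\Rightarrow$ \eqref{I} for all countably generated coarse spaces. For proper extended metric spaces they also treat stable isomorphisms and Roe algebras, and they describe the automorphisms of the Roe-like algebras of ample modules.
\item\label{K.Emb} There are uniformly locally finite coarse spaces such that $\cstu(X)$ is isomorphic to a hereditary subalgebra of $\cstu(Y)$, but $X$ has no injective coarse embedding into $Y$ \cite{Z2}.
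\setcounter{saved}{\value{enumi}}
\end{enumerate}

Call a coarse space \emph{tame} if it is countably generated or coarsely equivalent to a uniformly locally finite coarse space. All metric spaces and all uniformly locally finite coarse spaces are tame. We prove the following.
\begin{enumerate}
\setcounter{enumi}{\value{saved}}
\item\label{R.tame} If $X$ and $Y$ are tame, then every isomorphism $\cstu(X)\to\cstu(Y)$ is standard (Theorem~\ref{T.Standard}).
\item\label{R.one} The same holds if one of the spaces is uniformly locally finite and the other is arbitrary (Theorem~\ref{T.Standard}).
\item\label{R.Morita} Statements \eqref{I}, \eqref{IV} and \eqref{V} are equivalent for all uniformly locally finite coarse spaces (Theorem~\ref{T.Morita}).
\item\label{R.corner} If $Y$ is tame, an isomorphism of $\cstu(X)$ onto a corner $p\cstu(Y)p$ is induced by an injective coarse map, up to a partial isometry in $\cstu(Y)$, exactly when $p$ generates the same ideal as some projection in $\ell_\infty(Y)$ (Theorem~\ref{T.Corner}).
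\end{enumerate}

Item \eqref{R.tame} implies the conclusions of \eqref{K.Vig} and \eqref{K.Zhang}, and it strengthens the first assertion of \eqref{K.MV}. Item \eqref{R.corner} identifies the obstruction behind \eqref{K.Emb}. From \eqref{R.tame} and \eqref{R.one} we obtain two corollaries.

\begin{cor}
Two metric spaces, with no assumption of local finiteness, properness or separability, have isomorphic uniform Roe algebras if and only if they are bijectively coarsely equivalent.\qed
\end{cor}

\begin{cor}
The uniform Roe algebra of a uniformly locally finite coarse space determines it, up to bijective coarse equivalence, among all coarse spaces.\qed
\end{cor}

Some hypothesis is needed. By Example~\ref{Ex}, it is not enough in \eqref{R.tame} that one space be tame, and `uniformly' cannot be deleted from \eqref{R.one}.

The technical core is Proposition~\ref{P.Main}. Suppose that an isometry $U$ conjugates $\ell_\infty(X)$ into the uniform Roe algebra of a tame space. We show that a large piece of $U$ is a norm limit of operators supported near the graph of a map. No information about the coarse structure of $X$ is used, which is why one-sided results are possible. The piece is recovered by averaging $(UsU^*)Ts$ over diagonal sign matrices $s$, where $T$ is a truncation of $U$. Two difficulties arise. Without bounded geometry $T$ may be unbounded, and we estimate it in mean square instead. Without countable generation we have no single entourage that serves for all $s$, and we reduce to finitely many terms by the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}.

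Several ingredients are adapted from earlier work. The Baire category argument descends from \cite[Lemma 4.9]{BF}. Random signs are used in the concentration inequality of \cite{MV1}, and the fourth moment estimate is a block version of the one in \cite[Section 4]{Z1}. The idea of approximating an implementing unitary by operators supported near a coarse map comes from \cite{MV1,MV2}. Hall's theorem was brought into the subject in \cite{WW}, and it is applied to the support of an invertible operator in \cite{Z1}.

Section~\ref{S.Back} contains background, and Section~\ref{S.Spatial} deals with spatial implementation. Sections~\ref{S.Rec} and \ref{S.Hall} show how an approximable isometry yields a coarse map. Proposition~\ref{P.Main} is proved in Section~\ref{S.Baire}. Items \eqref{R.tame}, \eqref{R.one} and \eqref{R.corner} are proved in Section~\ref{S.Rig}, and \eqref{R.Morita} in Section~\ref{S.Morita}.

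\section{Background}\label{S.Back}

\subsection{Coarse spaces}
For $R\subset Z\times Y$, $S\subset Y\times X$ and $A\subset X$, put
\begin{align*}
R\circ S&=\{(z,x)\mid (z,y)\in R\text{ and }(y,x)\in S\text{ for some }y\},\\
S[A]&=\{y\mid (y,x)\in S\text{ for some }x\in A\},
\end{align*}
and $S[x]=S[\{x\}]$. The graph of $f\colon X\to Y$ is $\Gr(f)=\{(f(x),x)\mid x\in X\}$. A relation is a \emph{matching} if both coordinate projections are injective on it. If the sets $S[x]$ and $S^{-1}[y]$ have uniformly bounded finite size, then a greedy colouring writes $S$ as a finite union of matchings.

A \emph{coarse structure} on $X$ is a family $\cE$ of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, inverses, finite unions and compositions. Throughout, the coarse structures of $X$ and $Y$ are denoted by $\cE$ and $\cF$. The \emph{components} of $X$ are the classes of the equivalence relation $\{(x,x')\}\in\cE$. The space is \emph{locally finite} if all the sets $E[x]$, for $E\in\cE$, are finite. It is \emph{uniformly locally finite} if $\sup_x|E[x]|<\infty$ for each $E\in\cE$. It is \emph{countably generated} if some sequence of entourages is cofinal in $\cE$ under inclusion. This is the case for a metric space, whose entourages are the sets on which the metric is bounded.

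A map $f\colon X\to Y$ is \emph{coarse} if $(f\times f)(E)\in\cF$ for all $E\in\cE$. It is a \emph{coarse embedding} if moreover $(f\times f)^{-1}(F)\in\cE$ for all $F\in\cF$. A set $Z\subset Y$ is \emph{cobounded} if $F[Z]=Y$ for some $F\in\cF$, and a \emph{coarse equivalence} is a coarse embedding with cobounded image. Maps $f,g\colon X\to Y$ are \emph{close} if $\{(f(x),g(x))\mid x\in X\}\in\cF$.

\begin{defi}\label{D.tame}
A coarse space $Y$ has \emph{bounded geometry} if it has a partition into \emph{blocks} $(Y_j)_{j\in J}$ such that
\begin{enumerate}[(i)]
\item $R=\bigcup_jY_j\times Y_j$ is an entourage, and
\item for each $F\in\cF$, the number of blocks meeting $F[Y_j]$ is bounded by a finite constant independent of $j$.
\end{enumerate}
A coarse space is \emph{tame} if it is countably generated or has bounded geometry.
\end{defi}

Bounded geometry means precisely that $Y$ is coarsely equivalent to a uniformly locally finite space: in one direction pass to the set of blocks, and in the other take the fibres of the coarse equivalence as blocks. Subspaces of tame spaces are tame. For a nonempty set $I$, we declare a relation on $Y\times I$ to be an entourage if its projection to $Y\times Y$ is one. Then $Y\times I$ is coarsely equivalent to $Y$, and it is tame if $Y$ is.

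\subsection{Uniform Roe algebras}
The \emph{support} of a bounded operator $T\colon\ell_2(X)\to\ell_2(Y)$ is
\[
\supp(T)=\{(y,x)\mid\langle T\delta_x,\delta_y\rangle\neq0\},
\]
so that $\supp(ST)\subset\supp(S)\circ\supp(T)$. Let $\cstu[X]$ be the $^*$-algebra of bounded operators on $\ell_2(X)$ with support in $\cE$, and let $\cstu(X)$ be its norm closure. It contains the diagonal operators $\ell_\infty(X)$. We write $e_{xx'}$ for the matrix units, $\chi_A$ for the projection onto $\ell_2(A)$, and $\diag(a)\in\ell_\infty(X)$ for the diagonal part of $a$. For $A\subset X$ we have $\cstu(A)=\chi_A\cstu(X)\chi_A$. Isomorphisms preserve adjoints, ideals are closed and two-sided, and $\id{q}$ is the ideal generated by $q$.

We need the following consequence of the solution to the Kadison--Singer problem.

\begin{theorem}[Marcus--Spielman--Srivastava]\label{T.Paving}
For every set $X$, every $a\in B(\ell_2(X))$ and every $\eps>0$ there is a finite partition $X=A_1\sqcup\dots\sqcup A_r$ such that
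\[
\Big\|\diag(a)-\sum_{i=1}^r\chi_{A_i}a\chi_{A_i}\Big\|\le\eps .
\]
\end{theorem}

Indeed, by \cite[Theorem 6.1]{MSS} this holds for finite self-adjoint contractions with zero diagonal, with $r$ depending only on $\eps$. Compactness of $\{1,\dots,r\}^X$ extends this to all sets $X$. For general $a$, take a common refinement of partitions for the real and imaginary parts of $a-\diag(a)$.

\begin{lemma}\label{L.Ideal}
Let $Y$ be a coarse space, $Z\subset Y$, and $q\in\cstu(Y)$ a projection. Then $\chi_Z\in\id q$ if and only if there are $a_1,\dots,a_k\in\cstu[Y]$ such that
\[
\sum_{i=1}^k\|qa_i\delta_y\|\ge1\quad\text{for all }y\in Z .
\]
In particular, if $\chi_Z\in\id{\chi_W}$ then $Z\subset F[W]$ for some $F\in\cF$.
\end{lemma}

\begin{proof}
If $\chi_Z\in\id q$, choose $a_i,b_i\in\cstu[Y]$ with $\|\chi_Z-\sum_ib_iqa_i\|\le1/2$. Moving scalars from $b_i$ to $a_i$, we may assume $\|b_i\|\le1/2$. Applying this operator to $\delta_y$ gives the inequality.

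Conversely, let $b=\sum_ia_i^*qa_i\in\id q$. By Theorem~\ref{T.Paving}, $\diag(b)\in\id q$. By the Cauchy--Schwarz inequality, $\diag(b)\ge1/k$ on $Z$. Hence $\chi_Z\in\id q$.

For the last assertion take $F=\bigcup_i\supp(a_i)^{-1}$.
\end{proof}

\section{Spatial implementation on corners}\label{S.Spatial}

The argument of \cite[Lemma 3.1]{SW} and \cite[Lemma 3.1]{BF} applies to corners and to arbitrary coarse spaces. We include it for completeness.

\begin{lemma}\label{L.Spatial}
Let $X$ and $Y$ be coarse spaces, $p\in\cstu(Y)$ a projection, and $\Phi\colon\cstu(X)\to p\cstu(Y)p$ an isomorphism. There is an isometry $U\colon\ell_2(X)\to\ell_2(Y)$ with $UU^*=p$ and $\Phi=\Ad U$.
\end{lemma}

\begin{proof}
For each component $C$ of $Y$, the projection $\chi_C$ is central in $\cstu(Y)$, and $\cstu(Y)$ contains the compact operators on $\ell_2(C)$. So every nonzero projection on $\ell_2(Y)$ commuting with all the $\chi_C$ dominates a rank one projection belonging to $\cstu(Y)$.

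Each $\Phi(e_{xx})$ is a minimal projection of $\cstu(Y)$, and therefore has rank one. If $p-\sum_x\Phi(e_{xx})$ were nonzero, it would dominate a nonzero projection $\Phi(a)$, and we would have $ae_{xx}=0$ for all $x$. This is absurd, so $\sum_x\Phi(e_{xx})=p$ strongly.

In each component $D$ of $X$ fix a point $x_D$, and fix a unit vector $\zeta_D$ in the range of $\Phi(e_{x_Dx_D})$. For $x\in D$ put $U\delta_x=\Phi(e_{xx_D})\zeta_D$. These vectors form an orthonormal basis of the range of $p$. For $a\in\cstu(X)$, applying $\Phi$ to $e_{xx}ae_{x'x'}$ gives $\langle\Phi(a)U\delta_{x'},U\delta_x\rangle=\langle a\delta_{x'},\delta_x\rangle$. Thus $\Phi=\Ad U$.
\end{proof}

\section{Recovering the coarse structure from the diagonal}\label{S.Rec}

An entourage of a tame space need not be a finite union of matchings. The next lemma shows that it can nevertheless be detected in the algebra.

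\begin{lemma}\label{L.Rec}
Let $X$ be a coarse space, $Y$ a tame coarse space, and $h\colon X\to Y$ an injection with $V_h\cstu(X)V_h^*\subset\cstu(Y)$. Then $h$ is coarse.
\end{lemma}

\begin{proof}
Identify the set $X$ with $h(X)$. We fix a symmetric $E\in\cE$ and show that $E\in\cF$. First observe that
\begin{equation}\label{E.match}
\text{every matching in $\cE$ belongs to $\cF$.}
\end{equation}
Indeed, the partial isometry defined by such a matching is at distance less than $1$ from an element of $\cstu[Y]$, whose support must contain the matching.

\emph{Case 1: $Y$ is countably generated.} Let $(F_n)$ be an increasing cofinal sequence of symmetric entourages of $Y$. Suppose that $E\notin\cF$, and pick $(x_n',x_n)\in E\setminus F_n$. By \eqref{E.match}, no pair occurs infinitely often. Passing to a subsequence, we may assume that each of $(x_n)$ and $(x_n')$ is constant or injective, and that they are not both constant. They are not both injective, by \eqref{E.match}. So by symmetry we may assume that $x_n=x$ for all $n$ and that $(x_n')$ is injective.

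For fixed $k$ and $m$, the entourage $F_m\circ\{(x_k',x)\}$ contains $(x_l',x)$ for only finitely many $l$. Hence $(x_l',x_k')\notin F_m$ for all large $l$. Choose $k_1<l_1<k_2<l_2<\cdots$ with $(x'_{l_m},x'_{k_m})\notin F_m$ for all $m$. These pairs form a matching contained in $E\circ E$ and not in $\cF$, contradicting \eqref{E.match}.

\emph{Case 2: $Y$ has bounded geometry.} Let $\pi\colon Y\to J$ send each point to the index of its block.

\begin{claim}\label{C.1}
$M=\sup_x|\pi(E[x])|$ is finite.
\end{claim}

\begin{proof}
Otherwise we can recursively choose points $x_n$ and pairwise disjoint sets $A_n\subset E[x_n]$ such that $|A_n|=n$ and $\pi$ is injective on $A_n$. Pick $z_n\in A_n$. The partial isometry $w=\sum_nn^{-1/2}\sum_{x\in A_n}e_{xz_n}$ is supported in $E\circ E$, so there is $S\in\cstu[Y]$ with $\|w-S\|\le1/2$. For some $N$, each vector $S\delta_{z_n}$ is supported in at most $N$ blocks. Then $\|(w-S)\delta_{z_n}\|^2\ge1-N/n$ for all $n$, which is impossible.
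\end{proof}

\begin{claim}\label{C.2}
$\sup_j|\pi(E[Y_j\cap X])|$ is finite.
\end{claim}

\begin{proof}
Otherwise there are arbitrarily large families of pairs $(x_i',x_i)\in E$ such that the $x_i$ lie in one block and the $x_i'$ lie in distinct blocks. In such a family a point occurs at most once as $x_i'$ and, by Claim~\ref{C.1}, at most $M$ times as $x_i$. So we can extract arbitrarily large families of this kind which are matchings and avoid any prescribed finite set of points. Recursively we obtain a matching $P\subset E$ for which $|\pi(P[Y_j])|$ is unbounded in $j$. This contradicts \eqref{E.match} and Definition~\ref{D.tame}(ii).
\end{proof}

By Claim~\ref{C.2}, the symmetric relation $(\pi\times\pi)(E)$ is a finite union of matchings on $J$. Choosing one pair of $E$ above each of its pairs, we get matchings $P_1,\dots,P_k\subset E$ with $E\subset\bigcup_iR\circ P_i\circ R$. This set belongs to $\cF$ by \eqref{E.match}.
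\end{proof}

\section{Approximable isometries and Hall's theorem}\label{S.Hall}

In this section we reduce rigidity to an approximation property of the implementing isometry.

\begin{defi}
Let $Y$ be a coarse space and $f\colon X\to Y$ a map. An operator $\ell_2(X)\to\ell_2(Y)$ is \emph{$f$-approximable} if it is a norm limit of bounded operators, each supported in a set of the form $F\circ\Gr(f)$ with $F\in\cF$.
\end{defi}

The $f$-approximable operators form a norm closed subspace. It is invariant under left multiplication by $\cstu(Y)$ and right multiplication by $\ell_\infty(X)$.

M.~Hall's theorem \cite{Hall} says that an arbitrary family of finite sets has distinct representatives provided that any $n$ of the sets have at least $n$ elements in their union. Our supports may have infinite sections, so a truncation is needed first.

\begin{lemma}\label{L.Hall}
Let $T\colon\ell_2(X)\to\ell_2(Y)$ be a bounded operator.
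\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $T'$ such that $\|T-T'\|\le\eps$, $\supp(T')\subset\supp(T)$, and each $T'\delta_x$ has finite support.
\item If $T$ is bounded below, then $\Gr(h)\subset\supp(T)$ for some injection $h\colon X\to Y$.
\item If $T$ is invertible, then $h$ can be taken to be a bijection.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) View $\supp(T)$ as a bipartite graph on $X\sqcup Y$. All degrees are countable, so all connected components are countable, and $T$ is the direct sum of the corresponding submatrices. Enumerate the columns of each submatrix. In the $k$th column, $k\ge1$, keep finitely many entries so that the discarded part has norm at most $2^{-k}\eps$. Each submatrix changes by at most $\eps$ in norm, and hence so does $T$.

(ii) For small $\eps$ the operator $T'$ is injective. For finite $A\subset X$ it maps $\ell_2(A)$ into $\ell_2(\supp(T')[A])$, so $|A|\le|\supp(T')[A]|$. Apply Hall's theorem to the finite sets $\supp(T')[x]$.

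(iii) Applying (ii) to $T$ and $T^*$ gives injections $g\colon X\to Y$ and $g'\colon Y\to X$ such that $\Gr(g)\cup\Gr(g')^{-1}\subset\supp(T)$. The usual proof of the Cantor--Schr\"oder--Bernstein theorem gives a bijection whose graph is contained in this union.
\end{proof}

\begin{prop}\label{P.Standard}
Let $X$, $Y$, $p$, $\Phi$ and $U$ be as in Lemma~\ref{L.Spatial}, with $Y$ tame. Suppose that $U$ is $f$-approximable for some $f\colon X\to Y$. Then there are an injective coarse map $h\colon X\to Y$ and $v\in\cstu(Y)$ such that
\[
U=vV_h,\qquad v^*v=\chi_{h(X)},\qquad vv^*=p .
\]
If $p=1$, then $h$ can be taken to be bijective. If $X$ is tame or $Y$ is uniformly locally finite, then $h$ is a coarse embedding.
\end{prop}

\begin{proof}
Choose $F\in\cF$ and $T$ supported in $F\circ\Gr(f)$ with $\|U-T\|<1$. Then $T$ is bounded below, and it is invertible if $p=1$. Let $h$ be given by Lemma~\ref{L.Hall}, so that $(h(x),f(x))\in F$ for all $x$.

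If $S$ is supported in $F'\circ\Gr(f)$, then $SV_h^*$ is supported in $F'\circ F^{-1}$. Therefore $v=UV_h^*$ belongs to $\cstu(Y)$, and it satisfies the three identities. Since $V_h=v^*U$, we have
\[
V_h\cstu(X)V_h^*=v^*\cstu(Y)v=\cstu(h(X)).
\]
By Lemma~\ref{L.Rec}, $h$ is coarse. If $X$ is tame, the same lemma shows that $h^{-1}\colon h(X)\to X$ is coarse. If $Y$ is uniformly locally finite then so is $X$, because $h$ is injective and coarse; in particular $X$ is tame.
\end{proof}

\section{Baire category and random signs}\label{S.Baire}

Throughout this section $X$ is just a set, $Y$ is a tame coarse space, and $U\colon\ell_2(X)\to\ell_2(Y)$ is an isometry such that $\Phi=\Ad U$ maps $\ell_\infty(X)$ into $\cstu(Y)$. We prove the following.

\begin{prop}\label{P.Main}
For every $F\in\cF$ and $\eps>0$ there are $X_0\subset X$ and $f\colon X_0\to Y$ such that
\begin{enumerate}[(i)]
\item $\|\Phi(\chi_{X\setminus X_0})\xi\|\le\eps$ whenever $\|\xi\|\le1$ and $\xi$ is supported in a set $F[y]$, and
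\item the restriction of $U$ to $\ell_2(X_0)$ is $f$-approximable.
\end{enumerate}
\end{prop}

The proof treats the two kinds of tame spaces separately, after a common uniformity lemma. Define increasing families $\cK_1\subset\cK_2\subset\cdots$ of relations on $Y$ as follows.
\begin{enumerate}[(A)]
\item If $Y$ is countably generated, fix an increasing cofinal sequence of entourages $(F_n)$, and let $\cK_n$ consist of the subsets of $F_n$.
\item Otherwise fix blocks $(Y_j)$ as in Definition~\ref{D.tame}, and let $\cK_n$ consist of all $K\subset Y\times Y$ such that each $K[Y_j]$ meets at most $n$ blocks.
\end{enumerate}
In case (B) the members of $\cK_n$ need not be entourages. In both cases every entourage lies in some $\cK_n$, and $\cK_n$ is closed under subsets. For each $n$ there is $m$ such that $K\cup K'$ and $K\circ K'$ lie in $\cK_m$ for all $K,K'\in\cK_n$. Finally, a relation lies in $\cK_n$ as soon as all its finite subsets do.

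Say that an operator is \emph{$(\eps,n)$-approximable} if it is within $\eps$ of a bounded operator whose support lies in $\cK_n$.

\begin{lemma}\label{L.Baire}
For every $\eps>0$ there is $n$ such that $\Phi(s)$ is $(\eps,n)$-approximable for all $s\colon X\to\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $2\eta+\eta^2\le\eps$. Let $G$ be the compact group $\{-1,1\}^X$, and let $G_n$ be the set of $s\in G$ such that $\Phi(s)$ is $(\eta,n)$-approximable. Then $G=\bigcup_nG_n$.

Each $G_n$ is closed. To see this, let $s_\alpha\to s$ with $s_\alpha\in G_n$, and let $S_\alpha$ be corresponding approximants. They are uniformly bounded, so we may assume that $S_\alpha\to S$ in the weak operator topology. Since $\Phi(s_\alpha)\to\Phi(s)$ strongly, $\|\Phi(s)-S\|\le\eta$. Each finite subset of $\supp(S)$ is eventually contained in $\supp(S_\alpha)$, so $\supp(S)\in\cK_n$.

By the Baire category theorem some $G_n$ has nonempty interior. By compactness $G=t_1G_n\cup\dots\cup t_kG_n$ for some $t_i\in G$. Increasing $n$, we may assume that all $t_i$ lie in $G_n$. Thus each $\Phi(s)$, for $s\in G$, is a product of two $(\eta,n)$-approximable contractions. So it is $(\eps,m)$-approximable for some $m$ independent of $s$. Finally, every function $X\to\{-1,0,1\}$ is the average of two elements of $G$.
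\end{proof}

For a finite set $A\subset X$, let $\Ex$ denote the average over all $s\colon A\to\{-1,1\}$, extended by zero to $X$. For vectors $(w_x)_{x\in A}$ in a Hilbert space we have
\begin{equation}\label{E.moments}
\Ex\Big\|\sum_xs_xw_x\Big\|^2=\sum_x\|w_x\|^2,\qquad
\Ex\Big\|\sum_xs_xw_x\Big\|^4\le3\Big(\sum_x\|w_x\|^2\Big)^2 .
\end{equation}
The inequality holds because the variance of $\|\sum_xs_xw_x\|^2$ equals $2\sum_{x\ne x'}(\operatorname{Re}\langle w_x,w_{x'}\rangle)^2$.

In both cases below we put $\eta=\eps/\sqrt2$, and we take $n$ as in Lemma~\ref{L.Baire} for $\eta$, large enough that $F\in\cK_n$. Given $\xi$ and $y$ as in (i) and a finite set $A\subset X\setminus X_0$, write
\[
c_x=\langle\xi,U\delta_x\rangle,\qquad t=\sum_{x\in A}|c_x|^2,\qquad \zeta_s=\Phi(s)\xi=\sum_{x\in A}s_xc_xU\delta_x .
\]
Then $\|\zeta_s\|^2=t\le1$ for all $s$. Since $\|\Phi(\chi_{X\setminus X_0})\xi\|^2=\sum_{x\notin X_0}|c_x|^2$, assertion (i) will follow once we show that $t\le2\eta^2$ for every such $A$.

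\begin{proof}[Proof of Proposition~\ref{P.Main} in case (A)]
Let $F'=F_n\circ F$. Let $X_0$ be the set of $x\in X$ for which there is a point $f(x)\in Y$ with
\[
\|\chi_{F'[f(x)]}U\delta_x\|^2\ge\tfrac12 .
\]

(i) Each $\zeta_s$ is within $\eta$ of a vector supported in $F'[y]$. By \eqref{E.moments} and since $A\cap X_0=\emptyset$,
\[
\eta^2\ge\Ex\|\chi_{Y\setminus F'[y]}\zeta_s\|^2=\sum_{x\in A}|c_x|^2\|\chi_{Y\setminus F'[y]}U\delta_x\|^2\ge\frac t2 .
\]

(ii) For $x\in X_0$ let
\[
\theta_x=\frac{\chi_{F'[f(x)]}U\delta_x}{\|\chi_{F'[f(x)]}U\delta_x\|^2},
\]
so that $\langle\theta_x,U\delta_x\rangle=1$ and $\|\theta_x\|^2\le2$. Fix $\gamma>0$ and take $m$ as in Lemma~\ref{L.Baire} for $\gamma$.

Now let $A$ be a finite subset of $X_0$. Let $T_A$ send $\delta_x$ to $\theta_x$ for $x\in A$, and to $0$ for $x\notin A$. We have no bound on $\|T_A\|$ independent of $A$, and none is needed. The diagonal of $U^*T_A$ is $1$ on $A$, so
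\[
\Ex\big[\Phi(s)T_As\big]=U\,\Ex\big[sU^*T_As\big]=U\chi_A .
\]
For each $s$ choose $S_s$ supported in $F_m$ with $\|\Phi(s)-S_s\|\le\gamma$, and put $W_A=\Ex[S_sT_As]$. Then $W_A$ is supported in $F_m\circ F'\circ\Gr(f)$. For $\omega\in\ell_2(X)$, \eqref{E.moments} gives
\[
\|(U\chi_A-W_A)\omega\|\le\gamma\,\Ex\|T_As\omega\|\le\gamma\Big(\sum_{x\in A}|\omega_x|^2\|\theta_x\|^2\Big)^{1/2}\le\sqrt2\,\gamma\|\omega\| .
\]
So the net $(W_A)$ is bounded. Let $W$ be a weak operator cluster point of it as $A$ increases to $X_0$. Then $W$ is supported in $F_m\circ F'\circ\Gr(f)$, and $\|U\chi_{X_0}-W\|\le\sqrt2\,\gamma$. As $\gamma$ was arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Main} in case (B)]
Choose $\gamma>0$ with $n^2\sqrt{3\gamma}\le\eta^2$. Let $X_0$ be the set of $x\in X$ for which there is an index $j(x)$ with
\[
\|\chi_{Y_{j(x)}}U\delta_x\|^2\ge\gamma ,
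\]
and pick $f(x)\in Y_{j(x)}$.

(i) Put $\mu_j=\sum_{x\in A}|c_x|^2\|\chi_{Y_j}U\delta_x\|^2$. Then $\sum_j\mu_j=t\le1$, and $\mu_j\le\gamma$ because $A\cap X_0=\emptyset$. By \eqref{E.moments},
\[
\Ex\sum_j\|\chi_{Y_j}\zeta_s\|^4\le3\sum_j\mu_j^2\le3\gamma .
\]
Hence there is $s$ with $\|\chi_{Y_j}\zeta_s\|^2\le\sqrt{3\gamma}$ for all $j$. On the other hand, $\xi$ is supported in at most $n$ blocks, so $\zeta_s$ is within $\eta$ of a vector supported in at most $n^2$ blocks. Therefore
\[
t=\|\zeta_s\|^2\le\eta^2+n^2\sqrt{3\gamma}\le2\eta^2 .
\]

(ii) Let $U_0$ be the restriction of $U$ to $\ell_2(X_0)$, let $X^{j}=\{x\in X_0\mid j(x)=j\}$, and put
\[
T=\sum_j\chi_{Y_j}U_0\chi_{X^{j}} .
\]
Both families $(Y_j)$ and $(X^j)$ are disjoint, so $T$ is a contraction. It is supported in $R\circ\Gr(f)$. The function $d=\diag(U_0^*T)$ satisfies $d(x)=\|\chi_{Y_{j(x)}}U\delta_x\|^2\ge\gamma$, so it is invertible in $\ell_\infty(X_0)$. By Theorem~\ref{T.Paving}, $U_0d$ is a norm limit of finite sums
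\[
U_0\sum_i\chi_{A_i}U_0^*T\chi_{A_i}=\sum_i\Phi(\chi_{A_i})\,T\chi_{A_i},
\]
where $(A_i)$ is a partition of $X_0$. These sums are $f$-approximable because $\Phi(\chi_{A_i})\in\cstu(Y)$. Hence so are $U_0d$ and $U_0=(U_0d)d^{-1}$.
\end{proof}

\section{Rigidity of isomorphisms}\label{S.Rig}

We now prove items \eqref{R.tame}, \eqref{R.one} and \eqref{R.corner} of the introduction, beginning with the last.

\begin{theorem}\label{T.Corner}
Let $X$ be a coarse space, $Y$ a tame coarse space, $p\in\cstu(Y)$ a projection, and $\Phi\colon\cstu(X)\to p\cstu(Y)p$ an isomorphism. The following are equivalent.
\begin{enumerate}[(i)]
\item $\id p=\id{\chi_Z}$ for some $Z\subset Y$.
\item There are an injective coarse map $h\colon X\to Y$ and $v\in\cstu(Y)$ such that $v^*v=\chi_{h(X)}$, $vv^*=p$ and $\Phi=\Ad(vV_h)$.
\end{enumerate}
If $p=1$, then $h$ can be taken to be bijective. If $X$ is tame or $Y$ is uniformly locally finite, then $h$ is a coarse embedding.
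\end{theorem}

The first half of the proof is needed again in Section~\ref{S.Morita}, so we isolate it.

\begin{lemma}\label{L.Local}
Let $X$, $Y$, $p$ and $\Phi$ be as in Theorem~\ref{T.Corner}, and let $U$ be given by Lemma~\ref{L.Spatial}. Suppose that $\chi_Z\in\id p$. Then there are $X_0\subset X$, an injective coarse map $h_0\colon X_0\to Y$ and $v_0\in\cstu(Y)$ such that, with $q=\Phi(\chi_{X_0})$,
\[
\chi_Z\in\id q,\qquad U|_{\ell_2(X_0)}=v_0V_{h_0},\qquad v_0^*v_0=\chi_{h_0(X_0)},\qquad v_0v_0^*=q .
\]
If $X$ is tame, then $h_0$ is a coarse embedding.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.Ideal} there are $a_1,\dots,a_k\in\cstu[Y]$ with $\sum_i\|pa_i\delta_y\|\ge1$ for all $y\in Z$. Let $M=1+\max_i\|a_i\|$. Apply Proposition~\ref{P.Main} with $F=\bigcup_i\supp(a_i)$ and $\eps=1/(2kM)$ to obtain $X_0$ and $f$.

The vector $a_i\delta_y$ is supported in $F[y]$, so $\|(p-q)a_i\delta_y\|\le1/(2k)$. Hence $\sum_i\|qa_i\delta_y\|\ge1/2$ for all $y\in Z$. By Lemma~\ref{L.Ideal}, applied to the operators $2a_i$, we get $\chi_Z\in\id q$.

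The restriction of $\Phi$ to $\cstu(X_0)$ is an isomorphism onto $q\cstu(Y)q$, implemented by the $f$-approximable isometry $U|_{\ell_2(X_0)}$. Proposition~\ref{P.Standard} now provides $h_0$ and $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Corner}]
If (ii) holds, then $p=vv^*$ and $\chi_{h(X)}=v^*v$ generate the same ideal.

Assume (i), and let $U$, $X_0$, $h_0$, $v_0$ and $q$ be as in Lemma~\ref{L.Local}. Then $p\in\id{\chi_Z}\subset\id q$. As $q\le p$, compressing by $p$ shows that $q$ generates $p\cstu(Y)p$ as an ideal. So $\chi_{X_0}$ generates $\cstu(X)$ as an ideal. Hence some finite sum $c=\sum_ib_i\chi_{X_0}a_i$, with $a_i,b_i\in\cstu[X]$, is invertible. Replacing $b_i$ by $c^{-1}b_i\in\cstu(X)$, we obtain
\[
1=\sum_ib_i\chi_{X_0}a_i .
\]
Multiplying on the left by $U$ gives
\begin{equation}\label{E.U}
U=\sum_i\Phi(b_i)\,v_0\,V_{h_0}\chi_{X_0}a_i .
\end{equation}

Let $E=\bigcup_i\supp(a_i)\in\cE$. For each $x\in X$ some $\chi_{X_0}a_i\delta_x$ is nonzero, so we can pick $r(x)\in X_0$ with $(r(x),x)\in E$. Put $f=h_0\circ r$. Since $h_0$ is coarse,
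\[
F=(h_0\times h_0)\big((E\circ E^{-1})\cap(X_0\times X_0)\big)\in\cF .
\]
Every pair in the support of $V_{h_0}\chi_{X_0}a_i$ has the form $(h_0(x'),x)$ with $x'\in X_0$ and $(x',x)\in E$. For such a pair $(x',r(x))\in E\circ E^{-1}$, and so $(h_0(x'),f(x))\in F$. Thus $V_{h_0}\chi_{X_0}a_i$ is supported in $F\circ\Gr(f)$.

By \eqref{E.U}, $U$ is $f$-approximable. Proposition~\ref{P.Standard} gives (ii) and the two additional assertions.
\end{proof}

\begin{theorem}\label{T.Standard}
Let $X$ and $Y$ be coarse spaces. Suppose that both are tame, or that at least one is uniformly locally finite. Then for every isomorphism $\Phi\colon\cstu(X)\to\cstu(Y)$ there are a bijective coarse equivalence $h\colon X\to Y$ and a unitary $v\in\cstu(Y)$ such that $\Phi=\Ad(vV_h)$.
\end{theorem}

\begin{proof}
If both spaces are tame, or if $Y$ is uniformly locally finite, apply Theorem~\ref{T.Corner} with $p=1$ and $Z=Y$. If $X$ is uniformly locally finite, the case just proved, applied to $\Phi^{-1}$, shows that $Y$ is uniformly locally finite too.
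\end{proof}

The first part of the next corollary extends \cite[Theorem C]{Vig}. The second removes both the set-theoretic smallness hypothesis and uniform local finiteness from \cite[Theorem 4.4]{BF}, in favour of tameness.

\begin{cor}
Let $X$ and $Y$ be tame coarse spaces.
\begin{enumerate}[(i)]
\item The map $h\mapsto\Ad V_h$ induces an isomorphism from the group of bijective coarse equivalences of $X$, modulo closeness, onto $\Out(\cstu(X))$.
\item Let $\Phi\colon\cstu(X)\to\cstu(Y)$ be an isomorphism, $E\in\cE$ and $\eps>0$. There is $F\in\cF$ such that, for every contraction $a$ supported in $E$, the operator $\Phi(a)$ is within $\eps$ of an operator supported in $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Surjectivity is Theorem~\ref{T.Standard}. If $h$ is close to the identity, then $V_h\in\cstu(X)$. Conversely, suppose that $\Ad V_h=\Ad u$ for a unitary $u\in\cstu(X)$. Then $u^*V_h$ commutes with $\ell_\infty(X)$, so it belongs to $\ell_\infty(X)$, and $V_h\in\cstu(X)$. Any element of $\cstu[X]$ at distance less than $1$ from $V_h$ has $\Gr(h)$ in its support. So $h$ is close to the identity.

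(ii) Write $\Phi=\Ad(vV_h)$ and choose a contraction $w\in\cstu[Y]$ with $\|v-w\|\le\eps/2$. Take $F=\supp(w)\circ(h\times h)(E)\circ\supp(w)^{-1}$.
\end{proof}

The following example limits how far Theorem~\ref{T.Standard} can be extended. A failure of rigidity for Roe algebras of general coarse spaces is noted in \cite{MV2}.

\begin{example}\label{Ex}
There are a metric space $X$ and a locally finite coarse space $Y$ which are not coarsely equivalent, although $\cstu(X)=\cstu(Y)$.

Let $X$ be $\N$ with all nonzero distances equal to $1$, so that $\cstu(X)=B(\ell_2(\N))$. Let $Y$ be $\N$ with the coarse structure of all $F$ such that $F[y]$ and $F^{-1}[y]$ are finite for every $y$. Apply Lemma~\ref{L.Hall}(i) to an operator $T$, and then to the adjoint of the resulting $T'$. This shows that $\cstu[Y]$ is dense in $B(\ell_2(\N))$. But $X\times X$ is an entourage and $Y\times Y$ is not, so the spaces are not coarsely equivalent.
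\end{example}

We do not know whether two locally finite coarse spaces with isomorphic uniform Roe algebras must be coarsely equivalent. Nor do we know whether, with no hypothesis on the spaces, every isomorphism has the form $\Ad(vV_h)$ for some bijection $h$ and some unitary $v\in\cstu(Y)$.

\section{Morita equivalence and Roe algebras}\label{S.Morita}

It remains to prove item \eqref{R.Morita}. Let $X$ be uniformly locally finite. Its \emph{Roe algebra} $\cst(X)$ is the closure of the set of $a\in\cstu[X\times\N]$ all of whose blocks $\chi_{\{x\}\times\N}\,a\,\chi_{\{x'\}\times\N}$ are compact.

\begin{theorem}\label{T.Morita}
For uniformly locally finite coarse spaces $X$ and $Y$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ and $Y$ are coarsely equivalent.
\item $\cstu(X)$ and $\cstu(Y)$ are Morita equivalent.
\item $\cst(X)$ and $\cst(Y)$ are isomorphic.
\end{enumerate}
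\end{theorem}

Call $W\subset X\times\N$ \emph{thin} if it meets each set $\{x\}\times\N$ in a finite set.

\begin{lemma}\label{L.Thin}
The algebra $\cst(X)$ is the ideal of $\cstu(X\times\N)$ generated by the projections $\chi_W$ with $W$ thin. For each projection $e\in\cst(X)$ there is a thin set $W\supset X\times\{1\}$ with $e\in\id{\chi_W}$.
\end{lemma}

\begin{proof}
An element of $\cstu[X\times\N]$ has finitely many nonzero blocks in each row and column. So $\cst(X)$ is an ideal, and it contains $\chi_W$ for thin $W$.

Let $a\in\cstu[X\times\N]$ have compact blocks, and let $\eta>0$. The positions of its nonzero blocks form a union of $N$ disjoint matchings, for some $N$. Each $a\chi_{\{x\}\times\N}$ is compact, so there is a thin $W\supset X\times\{1\}$ such that all blocks of $a(1-\chi_W)$ have norm at most $\eta$. Then $\|a(1-\chi_W)\|\le N\eta$. By density, every $a\in\cst(X)$ is a norm limit of operators $a\chi_W$ with such $W$.

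In particular, for a projection $e$ we can arrange $\|e-e\chi_We\|<1$. Then $e\chi_We$ is invertible in $e\cst(X)e$, and so $e\in\id{\chi_W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Morita}]
That (i) implies (ii) and (iii) is standard (see \cite{BNW} for (ii) in the metric case), and we recall the argument. Let $f\colon X\to Y$ be a coarse equivalence, let $J=f(X)$, and let $r\colon Y\to J$ be a retraction close to the identity. The fibres of $f$ and $r$ over $J$ are nonempty and of uniformly bounded size.

If $X'$ contains exactly one point of each fibre of $f$, then $\cstu(X')\cong\cstu(J)$. Each of $X$ and $Y$ is covered by finitely many images of $X'$, respectively $J$, under matchings which are entourages. So these algebras are full corners of $\cstu(X)$ and $\cstu(Y)$, which gives (ii). Next, any family of bijections $f^{-1}(j)\times\N\to r^{-1}(j)\times\N$ defines a bijective coarse equivalence $X\times\N\to Y\times\N$ preserving thin sets in both directions. By Lemma~\ref{L.Thin}, this gives (iii).

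(ii) $\Rightarrow$ (i). The algebras are unital, so $\cstu(X)$ is isomorphic to the corner given by a full projection $p$ in
\[
M_n(\cstu(Y))=\cstu(Y\times\{1,\dots,n\})
\]
for some $n$. Theorem~\ref{T.Corner} gives a coarse embedding $h\colon X\to Y\times\{1,\dots,n\}$ with $\id{\chi_{h(X)}}=\id p$. Since this ideal contains $1$, Lemma~\ref{L.Ideal} shows that $h(X)$ is cobounded. Hence $X$ is coarsely equivalent to $Y$.

(iii) $\Rightarrow$ (i). Let $\Psi\colon\cst(X)\to\cst(Y)$ be an isomorphism. Since $\cst(X)$ is an ideal of $\cstu(X\times\N)$, a projection of $\cst(X)$ determines the same corner and generates the same ideal in both algebras. The same holds for $Y$.

Put $e=\chi_{X\times\{1\}}$. By Lemma~\ref{L.Thin}, choose a thin set $Z\supset Y\times\{1\}$ with $\Psi(e)\in\id{\chi_Z}$, and then a thin set $W\subset X\times\N$ with $\Psi^{-1}(\chi_Z)\in\id{\chi_W}$. Let $p=\Psi(\chi_W)$. Then $\Psi$ restricts to an isomorphism
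\[
\cstu(W)\to p\,\cstu(Y\times\N)\,p,
\]
and $\chi_Z\in\id p$. Both $W$ and $Y\times\N$ have bounded geometry. Lemma~\ref{L.Local} therefore gives $W_0\subset W$ and a coarse embedding $h_0\colon W_0\to Y\times\N$ such that
\[
\chi_Z\in\id{\Psi(\chi_{W_0})}=\id{\chi_{h_0(W_0)}} .
\]
As $Z$ is cobounded in $Y\times\N$, Lemma~\ref{L.Ideal} shows that $h_0(W_0)$ is cobounded. Moreover $\Psi(e)\in\id{\Psi(\chi_{W_0})}$, so $e\in\id{\chi_{W_0}}$, and the same lemma shows that $W_0$ is cobounded in $X\times\N$. Thus both $X$ and $Y$ are coarsely equivalent to $W_0$.
\end{proof}

\end{document}
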